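\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}
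\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ndp}{\textbf{(NDP)}}
\newcommand{\irr}{\textbf{(Irr)}}
\newcommand{\cont}{\textbf{(Cont)}}

\title{Exponential stability and invariant measures of quantum trajectories under arbitrary imperfect measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum trajectories of an arbitrary finite-dimensional instrument with finitely many outcomes, assuming neither irreducibility nor contractivity. We show that the only obstruction to asymptotic stability is a \emph{dark pair}: two states with the same outcome statistics that stay orthogonal along every record. In dimension $d$, this can be tested on records of length $d^2-1$. Stability, whenever it holds, is exponential, and we identify its exact rate. We then characterize uniqueness of the invariant measure and show that it always comes with a spectral gap. Finally, with no assumption on the instrument, we classify the invariant measures and prove that trajectories approach the union of their supports exponentially fast.
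\end{abstract}

\tableofcontents

\section{Introduction}
When a quantum system is measured repeatedly through probes, its state conditioned on the record is a Markov chain on density matrices, called a quantum trajectory. The measurement is \emph{perfect} if each outcome acts through one Kraus operator. Detector errors and unmonitored environments make it \emph{imperfect}, and each outcome then acts through a general completely positive map. Two questions are basic. Does an observer who starts from a wrong state eventually recover the true one? This property is called \emph{asymptotic stability}. And what are the invariant measures of the chain?

For perfect measurements both questions are well understood. Maassen and K\"ummerer \cite{MK06} showed that trajectories purify unless there is a dark subspace. Under purification, and when the averaged channel has a single invariant state, the invariant measure is unique and is approached exponentially fast \cite{BFPP19}. Limit theorems and a spectral gap followed in \cite{BFP23,BHP25}. More recently, Bompais, Amini, Garrahan and Gu\c{t}\u{a} \cite{BAGG26} obtained an explicit rate of stability from records of bounded length, and \cite{ZYZCW26} gave a reset condition for geometric convergence in total variation. For irreducible perfect measurements with dark subspaces, Benoist, Pellegrini and Szczepanek \cite{BPS24} classified the invariant measures by the orbits of a unitary group.

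For imperfect measurements, the closest work is that of Amini, Benoist, Bompais and Pellegrini \cite{ABBP25}. Assuming that the channel is irreducible, they prove that asymptotic stability is equivalent to a contractivity condition, and that this condition implies uniqueness of the invariant measure. Their condition involves limits of arbitrarily long products, and they leave the question of a rate open. The setting contains the filters of finite hidden Markov models. There, contractivity is the rank-one condition of Kochman and Reeds \cite{KR06}, which extends that of Kaijser \cite{Kai75}. Chigansky and van Handel \cite{CvH10} proved it necessary for unique ergodicity when the hidden chain is ergodic.

In this article we answer both questions for every instrument with finitely many outcomes. Theorem~\ref{thm:stab} shows that asymptotic stability is equivalent to the absence of dark pairs, and also to exponential stability. Compared with \cite{ABBP25}, it removes irreducibility, replaces contractivity by a finite test, and gives a rate with a matching lower bound. Theorem~\ref{thm:unique} gives a necessary and sufficient condition for uniqueness of the invariant measure, together with exponential convergence on H\"older functions for the optimal range of exponents. Theorem~\ref{thm:class} classifies the invariant measures of an arbitrary instrument. For finitely many outcomes, it extends the classification of \cite{BPS24} to imperfect and reducible measurements.

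The main tool is the Brunn--Minkowski inequality, applied to volumes defined by the trace norm. It shows that an instrument contracts these volumes, and its equality case produces the dark pairs. The idea of getting a rate from a submultiplicative sum of areas comes from \cite{BFPP19}, where the areas live in the Hilbert space. Our classification follows the route of \cite{BPS24} through equicontinuity and minimal sets.

Section~\ref{sec:model} presents the model and dark pairs. Section~\ref{sec:stab} treats stability, Section~\ref{sec:unique} treats uniqueness of the invariant measure, and Section~\ref{sec:class} contains the classification.

\section{Imperfect quantum trajectories: model and dark pairs}\label{sec:model}
We first fix the notation. We then define dark pairs and compare them with earlier conditions.

\subsection{Dynamics and probability space}
Let $\cH$ be a complex Hilbert space of dimension $2\le d<\infty$. Let $\cV$ be the real space of Hermitian operators on $\cH$, and $\cS=\cS(\cH)\subset\cV$ the set of states. The trace norm is denoted $\|\cdot\|$, and all distances refer to it. For $A\in\cV$ we write $A=A_+-A_-$ and $|A|=A_++A_-$. For $A,B\ge0$, the notation $A\perp B$ means $AB=0$, which is equivalent to $\|A-B\|=\tr A+\tr B$. Constants $C<\infty$ and $\theta\in(0,1)$ may change from line to line.

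An \emph{instrument} is a finite family $\{\Phi_i\}_{i\in\cO}$ of completely positive maps $\Phi_i(A)=\sum_kV_{i,k}AV_{i,k}^*$ whose sum $\Phi$ preserves the trace. For a word $I=(i_1,\dots,i_n)$, set $\Phi_I=\Phi_{i_n}\circ\dots\circ\Phi_{i_1}$. The empty word gives the identity. For $A\in\cV$,
\begin{equation}\label{eq:contr}
\sum_{I\in\cO^n}\|\Phi_IA\|\le\sum_{I\in\cO^n}\tr\Phi_I|A|=\|A\|,
\end{equation}
with equality if and only if $\Phi_IA_+\perp\Phi_IA_-$ for all $I\in\cO^n$.

A state $\rho$ defines a probability measure $\PP^\rho$ on $\Omega=\cO^{\mathbb N}$, which gives mass $\PP^\rho(I)=\tr\Phi_I\rho$ to the sequences beginning with $I$. For a positive map $T$ with $T\rho\ne0$, write $T\cdot\rho=T\rho/\tr T\rho$. The quantum trajectory is $\rho_n=\Phi_{(\omega_1,\dots,\omega_n)}\cdot\rho_0$ under $\PP^{\rho_0}$. It is a Markov chain with Feller kernel
\[
\Pi f(\rho)=\sum_{i\in\cO}\PP^\rho(i)f(\Phi_i\cdot\rho).
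\]
Here and below, terms of weight zero are omitted.

\subsection{Dark pairs}
\begin{definition}
Two states $\rho,\sigma$ form a \emph{dark pair} if, for every word $I$,
\[
\tr\Phi_I\rho=\tr\Phi_I\sigma\qquad\text{and}\qquad\Phi_I\rho\perp\Phi_I\sigma.
\]
\end{definition}

\begin{assumption}[\textbf{NDP}]
The instrument has no dark pair.
\end{assumption}

A dark pair stores a bit that the measurement neither reveals nor damages. Thus \ndp{} is a detectability condition in the spirit of \cite{vH09}. The next lemma shows that it only involves words of length
\[
N=d^2-1.
\]
Part (a) is the stabilization argument used in \cite{BAGG26}. Part (b) applies the same argument to the confusability spaces of zero-error information theory \cite{DSW13}.

\begin{lemma}\label{lem:finite}
Let $A,B\ge0$. Each of the following properties holds for all words as soon as it holds for all $I\in\cO^N$:
\[
\text{\rm(a) }\tr\Phi_IA=\tr\Phi_IB,\qquad\qquad\text{\rm(b) }\Phi_IA\perp\Phi_IB.
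\]
\end{lemma}
\begin{proof}
Let $\mathcal E_n$ be the span of the $\Phi_I^*(\Id)$, $I\in\cO^n$. Let $\mathcal N_n$ be the span of the $V^*V'$, where $V$ and $V'$ are products $V_{i_n,k_n}\cdots V_{i_1,k_1}$ associated with the same word $I\in\cO^n$. At length $n$, property (a) says that $\tr((A-B)Y)=0$ for all $Y\in\mathcal E_n$. Since
\[
\tr(\Phi_I(A)\Phi_I(B))=\sum_{V,V'}\|A^{1/2}V^*V'B^{1/2}\|_{\mathrm{HS}}^2,
\]
property (b) says that $AYB=0$ for all $Y\in\mathcal N_n$.

Both sequences of spaces start from $\CC\,\Id$, and they increase because $\sum_{i,k}V_{i,k}^*V_{i,k}=\Id$. Moreover $\mathcal E_{n+1}=\sum_i\Phi_i^*(\mathcal E_n)$ and $\mathcal N_{n+1}=\sum_{i,k,l}V_{i,k}^*\mathcal N_nV_{i,l}$. Each sequence is therefore constant once two consecutive terms agree, hence from $n=d^2-1$ on.
\end{proof}

Dark pairs are thus the solutions of a finite system of polynomial equations and inequalities. By the Tarski--Seidenberg theorem, \ndp{} is decidable for instruments with algebraic entries.

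Recall the assumptions of \cite{ABBP25}. Assumption \irr{} says that $\Phi$ has a unique invariant state and that this state has full rank. Assumption \cont{} says that $\Phi_{I_n}/\|\Phi_{I_n}\|\to Z\tr(X\,\cdot\,)$ for some words $I_n$ and some $X,Z\ge0$.

\begin{proposition}\label{prop:compare}
Together, \irr{} and \cont{} imply \ndp. For a perfect measurement, \ndp{} holds if and only if there is no dark subspace, that is, no subspace of dimension at least two on which every product of Kraus operators is a multiple of an isometry.
\end{proposition}
\begin{proof}
Assume \irr{} and \cont, and let $(\rho,\sigma)$ be a dark pair. The Ces\`aro means of $\Phi^n\rho$ tend to a full-rank state, so $\tr(X\Phi_I\rho)>0$ for some $I$. Since $\PP^\rho=\PP^\sigma$, we have $\tr(X\Phi_I\sigma)=\tr(X\Phi_I\rho)$. The orthogonal states $(\Phi_{I_n}\Phi_I)\cdot\rho$ and $(\Phi_{I_n}\Phi_I)\cdot\sigma$ then both converge to $Z/\tr Z$, which is impossible.

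For a perfect measurement, two orthonormal vectors of a dark subspace give a dark pair. Conversely, the trajectory started at the midpoint of a dark pair satisfies $\tr\rho_n^2\le1/2$. It does not purify, so a dark subspace exists by \cite{MK06}.
\end{proof}

Without \irr, contractivity does not exclude dark pairs. An example is the measurement of $\CC^3$ by two complementary projections of ranks one and two.

\section{Exponential stability}\label{sec:stab}
Let $\hat\rho_0$ be a state such that $\rho_0\le c\hat\rho_0$ for some $c$, which we write $\rho_0\ll\hat\rho_0$. The estimated trajectory $\hat\rho_n=\Phi_{(\omega_1,\dots,\omega_n)}\cdot\hat\rho_0$ is then $\PP^{\rho_0}$-almost surely well defined. We compare it with $\rho_n$ in trace norm. Convergence of $\|\rho_n-\hat\rho_n\|$ to zero is equivalent to convergence of the fidelity to one, which is the formulation of \cite{ABBP25}.

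The rate will be expressed through volumes. For $\mathbf A=(A_1,\dots,A_k)\in\cV^k$, let $\vol(\mathbf A)$ be the Lebesgue measure of
\[
Z(\mathbf A)=\{(\tr YA_1,\dots,\tr YA_k)\mid-\Id\le Y\le\Id\}\subset\RR^k.
\]
Up to normalization, this is the Holmes--Thompson volume of the trace norm \cite{Tho96}. The set $Z(\mathbf A)$ is compact, convex and symmetric, with support function $x\mapsto\|\sum_jx_jA_j\|$. The function $\vol$ is continuous and is positive exactly on linearly independent families. A linear substitution with matrix $M$ multiplies it by $|\det M|$. Hence, for a $k$-dimensional subspace $W\subset\cV$ with basis $\mathbf A$, the number
\[
u_n(W)=\sum_{I\in\cO^n}\left(\frac{\vol(\Phi_I\mathbf A)}{\vol(\mathbf A)}\right)^{1/k}
\]
does not depend on the basis and is continuous in $W$. We set
\[
\kappa_n=\max_{\dim W=2}u_n(W),\qquad\lambda=\inf_{n\ge1}\kappa_n^{1/n}.
\]

\begin{theorem}[Exponential stability]\label{thm:stab}
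For any instrument, the following are equivalent.
\begin{enumerate}
\item[(i)] Assumption \ndp{} holds.
\item[(ii)] $\kappa_N<1$.
\item[(iii)] For all $\rho_0\ll\hat\rho_0$, $\|\rho_n-\hat\rho_n\|\to0$ $\PP^{\rho_0}$-almost surely.
\end{enumerate}
Moreover, $\kappa_n\le\kappa_N^{\lfloor n/N\rfloor}$ and $\kappa_n^{1/n}\to\lambda$. If $\rho_0\le c\hat\rho_0$, then
\begin{equation}\label{eq:rate}
\EE^{\rho_0}\big[\|\rho_n-\hat\rho_n\|^{1/2}\big]\le\sqrt{2c}\;\kappa_n\,\|\rho_0-\hat\rho_0\|^{1/2},
\end{equation}
and $\limsup_n\|\rho_n-\hat\rho_n\|^{1/n}\le\lambda^2$ almost surely. The rate in \eqref{eq:rate} is exact: for each full-rank $\hat\rho_0$ there is $c'>0$ such that, for all $n$,
\begin{equation}\label{eq:lower}
\sup_{\rho_0\in\cS}\EE^{\rho_0}\big[\|\rho_n-\hat\rho_n\|^{1/2}\big]\ge c'\kappa_n\ge c'\lambda^n.
\end{equation}
\end{theorem}

The proof uses three lemmas. Call a non-zero subspace $W\subset\cV$ \emph{rigid} if there is a probability measure $\QQ$ on $\Omega$ such that
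\[
\|\Phi_IA\|=\QQ(I)\|A\|\qquad\text{for all words }I\text{ and all }A\in W.
\]
In that case $\Phi_IW$ is rigid whenever $\QQ(I)>0$. Also, the equality case of \eqref{eq:contr} gives
\begin{equation}\label{eq:rigid}
|\Phi_IA|=\Phi_I|A|\quad\text{and}\quad\QQ=\PP^{|A|}\qquad\text{for }A\in W,\ \|A\|=1.
\end{equation}

We use the Brunn--Minkowski theorem \cite[Theorem~7.1.1]{Sch14} in the following form. If $K,L\subset\RR^k$ are non-empty, compact, convex and symmetric about $0$, then $|K+L|^{1/k}\ge|K|^{1/k}+|L|^{1/k}$. If $|K+L|>0$ and equality holds, then $K=t(K+L)$ for some $t\in[0,1]$.

\begin{lemma}\label{lem:BM}
\begin{enumerate}
\item[(a)] For every $W$ and $n$, $u_n(W)\le1$.
\item[(b)] $u_N(W)=1$ if and only if $W$ is rigid.
\item[(c)] Let $\cG$ be a non-empty compact family of $k$-dimensional subspaces such that $\Phi_IW\in\cG$ whenever $W\in\cG$ and $\Phi_I$ is injective on $W$. Then $n\mapsto\max_\cG u_n$ is submultiplicative. It decays exponentially if $\cG$ contains no rigid subspace.
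\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mathbf A$ be a basis of $W$. Support functions add under Minkowski sums, so \eqref{eq:contr} gives $\sum_{I\in\cO^n}Z(\Phi_I\mathbf A)\subset Z(\mathbf A)$. Therefore
\begin{equation}\label{eq:BM}
\sum_{I\in\cO^n}\vol(\Phi_I\mathbf A)^{1/k}\le\Big|\sum_{I\in\cO^n}Z(\Phi_I\mathbf A)\Big|^{1/k}\le\vol(\mathbf A)^{1/k}.
\end{equation}

(b) If $W$ is rigid, then $Z(\Phi_I\mathbf A)=\QQ(I)Z(\mathbf A)$ and $u_N(W)=1$. Conversely, suppose that equality holds throughout \eqref{eq:BM} for $n=N$. Then the Minkowski sum equals $Z(\mathbf A)$. Apply the equality case to one summand and the sum of the others. This gives $Z(\Phi_I\mathbf A)=t_IZ(\mathbf A)$ for each $I\in\cO^N$, with $\sum_It_I=1$. In other words, $\|\Phi_IA\|=t_I\|A\|$ on $W$.

Let $A\in W$ have norm one. Equality holds in \eqref{eq:contr}, so $\Phi_IA_+\perp\Phi_IA_-$ and $\tr\Phi_I|A|=t_I$ for $I\in\cO^N$. By Lemma~\ref{lem:finite}, the orthogonality holds for all words, and $\QQ=\PP^{|A|}$ does not depend on $A$. Thus $\|\Phi_IA\|=\QQ(I)$ for all words.

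(c) For $W\in\cG$ and any word $I$,
\[
\sum_{I'\in\cO^m}\vol(\Phi_{I'}\Phi_I\mathbf A)^{1/k}\le(\max\nolimits_\cG u_m)\vol(\Phi_I\mathbf A)^{1/k},
\]
both sides being zero if $\Phi_I$ is not injective on $W$. Summing over $I\in\cO^n$ gives submultiplicativity. If $\cG$ has no rigid element, then $\max_\cG u_N<1$ by (a), (b) and compactness.
\end{proof}

\begin{lemma}\label{lem:pair}
If there is a rigid subspace of dimension two, then there is a dark pair.
\end{lemma}
\begin{proof}
Let $W$ be a rigid plane, and let $\mathcal I$ be the set of linear isometries $F:W\to\cV$ with rigid range. It is non-empty, and it is compact by Lemma~\ref{lem:BM}(b). Fix a Euclidean norm on the dual of $W$, and choose $F\in\mathcal I$ maximizing the norm of the linear form $\tr\circ F$. Let $\QQ$ be the measure associated with $FW$.

If $\QQ(I)=0$, then $\Phi_IF=0$. Otherwise $F_I=\Phi_IF/\QQ(I)$ belongs to $\mathcal I$. As $\Phi$ preserves the trace,
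\[
\tr\circ F=\sum_{I\in\cO^n}\QQ(I)\,\tr\circ F_I.
\]
Maximality and strict convexity force $\tr\circ F_I=\tr\circ F$ whenever $\QQ(I)>0$. The plane $FW$ contains some $B$ with $\tr B=0$ and $\|B\|=2$. We obtain $\tr\Phi_IB=0$ for all $I$, while rigidity gives $\Phi_IB_+\perp\Phi_IB_-$. So $(B_+,B_-)$ is a dark pair.
\end{proof}

For states $\rho,\sigma$, define
\begin{align*}
\Delta_n(\rho,\sigma)&=\sum_{I\in\cO^n}\big(\PP^\rho(I)\PP^\sigma(I)\|\Phi_I\cdot\rho-\Phi_I\cdot\sigma\|\big)^{1/2}\\
&=\sum_{I\in\cO^n}\|\PP^\sigma(I)\Phi_I\rho-\PP^\rho(I)\Phi_I\sigma\|^{1/2}.
\end{align*}

\begin{lemma}\label{lem:Delta}
We have $\Delta_n(\rho,\sigma)\le\sqrt2\,\kappa_n\|\rho-\sigma\|^{1/2}$ and $\kappa_n\le C\sup_{\rho,\sigma}\Delta_n(\rho,\sigma)$, where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Let $\delta=\|\rho-\sigma\|$. The set $Z(\rho,\sigma-\rho)$ lies in $[-1,1]\times[-\delta,\delta]$. It contains $\pm(1,0)$ and points with second coordinate $\pm\delta$. Since $\vol(\rho,\sigma)=\vol(\rho,\sigma-\rho)$,
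\[
2\|\rho-\sigma\|\le\vol(\rho,\sigma)\le4\|\rho-\sigma\|.
\]
Applying this to the updated states gives
\[
\sqrt2\,\Delta_n(\rho,\sigma)\le\sum_{I\in\cO^n}\vol(\Phi_I\rho,\Phi_I\sigma)^{1/2}\le2\Delta_n(\rho,\sigma).
\]
The middle sum is at most $\kappa_n\vol(\rho,\sigma)^{1/2}\le2\kappa_n\delta^{1/2}$, which proves the first claim.

Let $|A\wedge B|$ be the Hilbert--Schmidt area of the parallelogram spanned by $A$ and $B$. From $\|\cdot\|_{\mathrm{HS}}\le\|\cdot\|\le\sqrt d\,\|\cdot\|_{\mathrm{HS}}$ we get $\pi|A\wedge B|\le\vol(A,B)\le\pi d|A\wedge B|$. By bilinearity of the exterior product,
\[
\vol(\Phi_IA,\Phi_IB)\le d\sum_{a,b\in\{+,-\}}\vol(\Phi_IA_a,\Phi_IB_b).
\]
Take for $(A,B)$ a Hilbert--Schmidt orthonormal basis of a plane attaining $\kappa_n$. Then $\vol(A,B)\ge\pi$, and $A_\pm,B_\pm$ are multiples of states with coefficients at most $\sqrt d$. Taking square roots and summing over $I$ proves the second claim.
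\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Lemma~\ref{lem:BM}, $(\kappa_n)$ is submultiplicative and bounded by one. This gives $\kappa_n\le\kappa_N^{\lfloor n/N\rfloor}$ and $\kappa_n^{1/n}\to\lambda$. If $\rho_0\le c\hat\rho_0$, the left-hand side of \eqref{eq:rate} is at most $\sqrt c\,\Delta_n(\rho_0,\hat\rho_0)$, so \eqref{eq:rate} follows from Lemma~\ref{lem:Delta}. For $\lambda'>\lambda$, the series $\sum_n(\lambda')^{-n}\|\rho_n-\hat\rho_n\|^{1/2}$ then has finite expectation, which gives the almost sure bound. In particular, (ii) implies (iii).

Lemmas~\ref{lem:BM}(b) and~\ref{lem:pair} show that (i) implies (ii). If $(\rho,\sigma)$ is a dark pair, take $\rho_0=\rho$ and $\hat\rho_0=(\rho+\sigma)/2$. On the record $I$ we have $\hat\rho_n=(\Phi_I\cdot\rho+\Phi_I\cdot\sigma)/2$, so $\|\rho_n-\hat\rho_n\|=1$ for all $n$. Hence (iii) implies (i).

It remains to prove \eqref{eq:lower}. Choose $c$ such that $\rho\le c\hat\rho_0$ for all $\rho\in\cS$. The triangle inequality gives
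\[
\Delta_n(\rho,\sigma)\le\sqrt c\,\big(\Delta_n(\rho,\hat\rho_0)+\Delta_n(\sigma,\hat\rho_0)\big).
\]
Let $\rho_0=(\rho+\hat\rho_0)/2$. The second expression of $\Delta_n$ and the bound $\PP^{\hat\rho_0}\le2\PP^{\rho_0}$ give
\[
\Delta_n(\rho,\hat\rho_0)=\sqrt2\,\Delta_n(\rho_0,\hat\rho_0)\le2\,\EE^{\rho_0}\big[\|\rho_n-\hat\rho_n\|^{1/2}\big].
\]
The second claim of Lemma~\ref{lem:Delta} concludes the proof.
\end{proof}

Under \irr, statement (iii) is equivalent to \cont{} by \cite{ABBP25}. So, for irreducible channels, Theorem~\ref{thm:stab} also reduces \cont{} to a finite test.

\section{Uniqueness of the invariant measure and spectral gap}\label{sec:unique}
We now turn to the kernel $\Pi$. For a probability measure $\nu$ on $\cS$, let $\rho_\nu=\int\rho\,d\nu(\rho)$. Since $\rho_{\nu\Pi}=\Phi(\rho_\nu)$, the barycenter of an invariant measure is an invariant state. We write $W_1$ for the $1$-Wasserstein distance. For $s\in(0,1]$, set
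\[
[f]_s=\sup_{\rho\ne\sigma}\frac{|f(\rho)-f(\sigma)|}{\|\rho-\sigma\|^s},\qquad\|f\|_s=\|f\|_\infty+[f]_s.
\]

Suppose that $\Phi$ has a unique invariant state $\rho_\inv$. The restriction of $\Phi$ to the support of $\rho_\inv$ is irreducible. By \cite{EHK78}, its eigenvalues of modulus one are simple and are the $\ell$-th roots of unity, for an integer $\ell$ called the \emph{period}. The mass of $\Phi^n\rho$ outside this support is non-increasing and has Ces\`aro limit zero, so it tends to zero. Hence the power-bounded map $\Phi$ has no other eigenvector with an eigenvalue of modulus one, and
\begin{equation}\label{eq:PF}
\Big\|\frac1\ell\sum_{j=0}^{\ell-1}\Phi^{n+j}(\rho)-\rho_\inv\Big\|\le C\theta^n\qquad\text{for all }\rho\in\cS.
\end{equation}
In this situation we write $\bar\Pi=\frac1\ell\sum_{j=0}^{\ell-1}\Pi^j$.

\begin{theorem}[Uniqueness and exponential convergence]\label{thm:unique}
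The kernel $\Pi$ has a unique invariant probability measure $\nu_\inv$ if and only if \ndp{} holds and $\Phi$ has a unique invariant state. In that case, for every $s\in(0,1)$ there are $C$ and $\theta<1$ such that
\begin{equation}\label{eq:gap}
\|\bar\Pi\Pi^nf-\nu_\inv(f)\|_s\le C\theta^n\|f\|_s
\end{equation}
for all $s$-H\"older functions $f$. In particular, $W_1(\nu\bar\Pi\Pi^n,\nu_\inv)\le C\theta^n$ uniformly in the initial distribution $\nu$.
\end{theorem}

We need two intermediate results. The first holds for every instrument. In its second inequality, the comparison with an estimated trajectory is taken from \cite{BFPP19,ABBP25}.

\begin{lemma}\label{lem:DF}
Let $s\in(0,1]$ and $\gamma=2\min(s,1-s)$, with the convention $\kappa_n^0=1$. For all $s$-H\"older $f$ and all probability measures $\nu,\nu'$,
\begin{align}
[\Pi^nf]_s&\le2\kappa_n^\gamma[f]_s+2\|f\|_\infty,\label{eq:DF}\\
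|\nu\Pi^nf-\nu'\Pi^nf|&\le C\kappa_n^\gamma[f]_s+\|f\|_\infty\|\rho_\nu-\rho_{\nu'}\|.\label{eq:couple}
\end{align}
\end{lemma}
\begin{proof}
Let $\delta=\|\rho-\sigma\|$. For $I\in\cO^n$, put $m_I=\min(\PP^\rho(I),\PP^\sigma(I))$ and $\delta_I=\|\Phi_I\cdot\rho-\Phi_I\cdot\sigma\|$. By \eqref{eq:contr}, $\sum_I|\PP^\rho(I)-\PP^\sigma(I)|\le\delta\le2\delta^s$. Hence
\[
|\Pi^nf(\rho)-\Pi^nf(\sigma)|\le2\|f\|_\infty\delta^s+[f]_s\sum_Im_I\delta_I^s.
\]
We have
\[
\sum_Im_I\le1,\qquad\sum_Im_I\delta_I^{1/2}\le\sqrt2\,\kappa_n\delta^{1/2},\qquad\sum_Im_I\delta_I\le2\delta.
\]
The second bound comes from Lemma~\ref{lem:Delta}. The third follows from \eqref{eq:contr} and
\[
\PP^\rho(I)\delta_I\le\|\Phi_I(\rho-\sigma)\|+|\PP^\rho(I)-\PP^\sigma(I)|.
\]
H\"older's inequality, between the first two bounds if $s\le1/2$ and between the last two otherwise, gives $\sum_Im_I\delta_I^s\le2\kappa_n^\gamma\delta^s$. This proves \eqref{eq:DF}.

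Now take $\hat\rho_0=\Id/d$. By \eqref{eq:rate}, with Jensen's inequality if $s\le1/2$ and with $\|\rho_n-\hat\rho_n\|\le2$ otherwise,
\[
|\Pi^nf(\rho)-\EE^\rho f(\hat\rho_n)|\le C\kappa_n^{\min(2s,1)}[f]_s\le C\kappa_n^\gamma[f]_s.
\]
The map $\rho\mapsto\EE^\rho f(\hat\rho_n)$ is affine, and it is $\|f\|_\infty$-Lipschitz by \eqref{eq:contr}. Integrating against $\nu$ and $\nu'$ gives \eqref{eq:couple}.
\end{proof}

\begin{proposition}\label{prop:dich}
If \ndp{} holds, then $\nu\mapsto\rho_\nu$ is a bijection from the invariant probability measures of $\Pi$ onto the invariant states of $\Phi$. If \ndp{} fails, the invariant probability measures span an infinite-dimensional space.
\end{proposition}
\begin{proof}
Assume \ndp. Injectivity follows from \eqref{eq:couple} with $s=1/2$ and $n\to\infty$. If $\rho$ is an invariant state, any limit point of $\frac1n\sum_{k<n}\delta_\rho\Pi^k$ is invariant and has barycenter $\rho$.

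Assume now that the compact set of dark pairs is non-empty. Moving from $(\rho,\sigma)$ to $(\Phi_i\cdot\rho,\Phi_i\cdot\sigma)$ with probability $\PP^\rho(i)$ defines a Feller chain on this set. Let $m$ be an invariant probability measure of that chain. For $t\in[0,1]$, the map $(\rho,\sigma)\mapsto t\rho+(1-t)\sigma$ sends the chain to a quantum trajectory, so the image $\nu_t$ of $m$ is $\Pi$-invariant. By orthogonality,
\[
\int\tr(\rho^k)\,d\nu_t(\rho)=a_kt^k+b_k(1-t)^k,\qquad a_k,b_k>0.
\]
For even $k$, this polynomial has degree $k$. The functions $t\mapsto\nu_t(f)$ thus span an infinite-dimensional space, and so do the measures $\nu_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The equivalence follows from Proposition~\ref{prop:dich}. Assume that its conditions hold, and let $f_k=\bar\Pi\Pi^{2k}f-\nu_\inv(f)$. Apply \eqref{eq:couple} at time $k$ to $\nu=\delta_\rho\bar\Pi\Pi^k$ and $\nu'=\nu_\inv$. Since $\gamma>0$, Theorem~\ref{thm:stab} and \eqref{eq:PF} give $\|f_k\|_\infty\le C\theta^k\|f\|_s$. By \eqref{eq:DF}, $[f_k]_s\le2\|f\|_s$. Using \eqref{eq:DF} again,
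\[
\|\Pi^kf_k\|_s\le2\kappa_k^\gamma[f_k]_s+3\|f_k\|_\infty\le C\theta^k\|f\|_s.
\]
This is \eqref{eq:gap} for $n=3k$. The other values of $n$ follow because $\Pi$ is bounded for $\|\cdot\|_s$. Finally, a $1$-Lipschitz function vanishing at some point satisfies $\|f\|_{1/2}\le4$, which gives the bound on $W_1$.
\end{proof}

\begin{remark}[The range $s<1$ is optimal]
On $\CC^2$, consider the perfect measurement
\[
V_1=\frac1{\sqrt5}\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad V_2=\frac1{\sqrt5}\begin{pmatrix}0&1\\2&0\end{pmatrix}.
\]
It satisfies \irr, and the powers of $V_1$ give \cont. Each product $V_I$ is diagonal or antidiagonal. Let $a_I,b_I>0$ be the squared norms of its columns. For $f=\det$,
\[
\Pi^nf(\diag(1-x,x))=\sum_{I\in\cO^n}\frac{x(1-x)a_Ib_I}{(1-x)a_I+xb_I}=x+o(x)\qquad(x\to0).
\]
Hence $[\bar\Pi\Pi^nf]_1\ge1/2$ for all $n$, and \eqref{eq:gap} fails for $s=1$.
\end{remark}

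The rate yields limit theorems by the Poisson equation method, used for perfect measurements in \cite{BFP23}.

\begin{corollary}[Central limit theorem]
Assume that $\Pi$ has a unique invariant probability measure. Let $f$ be a real H\"older function with $\nu_\inv(f)=0$. Then there is $v\ge0$ such that, for every initial distribution, $n^{-1/2}\sum_{k<n}f(\rho_k)$ converges in law to $\mathcal N(0,v)$.
\end{corollary}
\begin{proof}
By \eqref{eq:gap}, the function $\psi=\frac1\ell\sum_{j<\ell}\sum_{k<j}\Pi^kf+\sum_{n\ge0}\bar\Pi\Pi^nf$ is continuous and solves $\psi-\Pi\psi=f$. Up to a bounded term, $\sum_{k<n}f(\rho_k)$ is therefore a martingale with bounded increments $\psi(\rho_{k+1})-\Pi\psi(\rho_k)$. Their conditional variances are $w(\rho_k)$, where $w=\Pi(\psi^2)-(\Pi\psi)^2$. By Lemma~\ref{lem:equi} below, $\frac1n\sum_{k<n}w(\rho_k)\to v:=\nu_\inv(w)$ almost surely. The martingale central limit theorem \cite[Corollary~3.1]{HH80} applies.
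\end{proof}

\section{Classification of the invariant measures}\label{sec:class}
In this section the instrument is arbitrary. An invariant probability measure is \emph{ergodic} if it is extremal. Every invariant probability measure is a mixture of ergodic ones, so it suffices to describe the latter.

We recall the decomposition of a quantum channel \cite{BN12,CP16}. There are finitely many mutually orthogonal subspaces $\cH_a$, each invariant under all Kraus operators, whose sum $\mathcal R$ contains the support of every invariant state. Each $\cH_a$ is the support of an invariant state $\pi_a$, and carries no other invariant state.

Following \cite{BGP25}, we group the indices $a$ into \emph{sectors} according to the law $\PP^{\pi_a}$. For a sector $\alpha$, let $\PP_\alpha$ be this common law. Let $\cH_\alpha=\bigoplus_{a\in\alpha}\cH_a$, with orthogonal projection $Q_\alpha$, and let $\pi_\alpha$ be the average of the $\pi_a$, $a\in\alpha$.

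\begin{theorem}[Classification and exponential attraction]\label{thm:class}
For each sector $\alpha$ there are a compact convex set $K_\alpha\subset\cS(\cH_\alpha)$, a compact group $G_\alpha$ of affine bijections of $K_\alpha$, a compact set $\cL_\alpha$ of injective affine maps $K_\alpha\to\cS(\cH_\alpha)$, and a probability measure $\mu_\alpha$ on $\cL_\alpha$, with the following properties.
\begin{enumerate}
\item[(i)] $K_\alpha$ is affinely isomorphic to the state space of a finite-dimensional $C^*$-algebra $\cA_\alpha$, and $G_\alpha$ acts through automorphisms of $\cA_\alpha$.
\item[(ii)] The ergodic measures of $\Pi$ are exactly the measures
\[
\nu_\sigma=\int_{\cL_\alpha}\delta_{J\sigma}\,d\mu_\alpha(J),\qquad\alpha\text{ a sector},\ \sigma\in K_\alpha.
\]
The support of $\nu_\sigma$ is $\cL_\alpha\sigma$. Moreover, $\nu_\sigma=\nu_{\sigma'}$ if and only if $\sigma$ and $\sigma'$ belong to the same $K_\alpha$ and to the same $G_\alpha$-orbit.
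\item[(iii)] For every $\rho_0$, the empirical measure $\frac1n\sum_{k<n}\delta_{\rho_k}$ converges weakly, almost surely, to a possibly random $\nu_\sigma$.
\item[(iv)] Let $\cM=\bigcup_\alpha\cL_\alpha K_\alpha$. There are $C$ and $\theta<1$ such that $\EE^{\rho_0}[\dist(\rho_n,\cM)]\le C\theta^n$ for all $\rho_0$ and $n$.
\end{enumerate}
\end{theorem}

We first reduce the problem to minimal sets. We then construct the objects of the theorem, and finally prove (iv).

\subsection{Minimal sets}
A non-empty closed set $M\subset\cS$ is \emph{invariant} if $\Phi_i\cdot\rho\in M$ whenever $\rho\in M$ and $\Phi_i\rho\ne0$. It is \emph{minimal} if it has no smaller invariant subset. Every invariant set contains a minimal set and carries an invariant measure. The support of an invariant measure is an invariant set. A continuous function with $\Pi f=f$ on a minimal set is constant there, because its maximizers form an invariant set.

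The next lemma belongs to the theory of equicontinuous kernels \cite{Rau92,BQ14}. We include the short proof.

\begin{lemma}\label{lem:equi}
For continuous $f$, the means $\frac1n\sum_{k<n}\Pi^kf$ converge uniformly to a function $\Pi^\infty f$. The map $\nu\mapsto\supp\nu$ is a bijection from ergodic measures onto minimal sets. The empirical measure of any trajectory converges almost surely to an ergodic measure.
\end{lemma}
\begin{proof}
By \eqref{eq:DF} with $s=1$ and the density of Lipschitz functions, $(\Pi^nf)_n$ is equicontinuous. The mean ergodic theorem gives the first claim. It also shows that $\Pi\Pi^\infty f=\Pi^\infty f$, and that $f-\Pi^\infty f$ is a uniform limit of functions $\psi-\Pi\psi$.

Let $\nu$ be invariant, so that $\nu(f)=\nu(\Pi^\infty f)$. If $\nu$ is ergodic, or if $\supp\nu$ is minimal, then every $\Pi^\infty f$ is constant on $\supp\nu$. Conversely, this constancy implies that $\nu$ is the only invariant measure carried by $\supp\nu$. Then $\nu$ is ergodic and $\supp\nu$ is minimal. This proves the second claim.

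The law of large numbers for martingales gives $\frac1n\sum_{k<n}(\psi-\Pi\psi)(\rho_k)\to0$, and the bounded martingale $\Pi^\infty f(\rho_n)$ converges. By separability, almost surely,
\[
\frac1n\sum_{k<n}f(\rho_k)\longrightarrow\lim_n\Pi^\infty f(\rho_n)\qquad\text{for all continuous }f.
\]
The limiting measure is invariant, and its support consists of accumulation points of $(\rho_n)$. Every $\Pi^\infty f$ is constant on these points, so the measure is ergodic.
\end{proof}

\begin{lemma}\label{lem:sector}
\begin{enumerate}
\item[(a)] If $\rho\in\cS(\cH_\alpha)$, then $\PP^\rho\ll\PP_\alpha$. If $\rho$ is also invariant, then $\PP^\rho=\PP_\alpha$.
\item[(b)] The measures $\PP_\alpha$ are mutually singular.
\item[(c)] Every minimal set is contained in some $\cS(\cH_\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\mathcal R$ the Kraus operators are block diagonal. So, on operators supported in $\mathcal R$, compression to $\cH_a$ or to $\cH_\alpha$ commutes with every $\Phi_I$.

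(a) The first claim follows from $\rho\le c\pi_\alpha$. If $\rho$ is invariant, its compression to $\cH_a$ is a multiple of $\pi_a$. Hence $\PP^\rho$ is a convex combination of the $\PP^{\pi_a}$, $a\in\alpha$.

(b) The measure $\PP^{\pi_a}$ is shift-invariant. It is ergodic because
\[
\frac1n\sum_{k<n}\tr\Phi_{I'}\Phi^k\Phi_I\pi_a\longrightarrow\PP^{\pi_a}(I)\PP^{\pi_a}(I').
\]
Distinct ergodic measures are mutually singular.

(c) Let $M=\supp\nu$ be minimal, with $\nu$ invariant. Since $\rho_\nu$ is invariant, $M\subset\cS(\mathcal R)$. The function $\rho\mapsto\tr Q_\alpha\rho$ is fixed by $\Pi$ on $\cS(\mathcal R)$, so it takes a constant value $w_\alpha$ on $M$. Thus $\tr\Phi_I(Q_\alpha\rho Q_\alpha)=w_\alpha\tr\Phi_I\rho$ for $\rho\in M$. Integrating against $\nu$ and using (a) gives $w_\alpha\PP_\alpha=w_\alpha\PP^{\rho_\nu}$. The $\PP_\alpha$ are distinct, so exactly one $w_\alpha$ is non-zero.
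\end{proof}

\subsection{The group and the algebra of a sector}
Fix a sector $\alpha$. In this subsection all maps are restricted to the space $\cV_\alpha$ of Hermitian operators supported in $\cH_\alpha$, and we omit the index $\alpha$ on the objects we construct. Let $\cT$ be the closure of $\{c\Phi_I\mid c\ge0,\ I\text{ a word}\}$. It is a semigroup of completely positive maps. Let $\Phi^\infty=\lim_n\frac1n\sum_{k<n}\Phi^k$. By Lemma~\ref{lem:sector}(a), linearity and continuity,
\begin{equation}\label{eq:key}
\tr(T\Phi^\infty A)=\tr(T\pi_\alpha)\tr A\qquad(T\in\cT,\ A\in\cV_\alpha).
\end{equation}
The state $\pi_\alpha$ has full rank on $\cH_\alpha$, so $\tr T\pi_\alpha>0$ for $T\ne0$. Consequently,
\begin{equation}\label{eq:connect}
\text{for all }T\in\cT\setminus\{0\}\text{ and }\rho\in\cS(\cH_\alpha),\text{ there is a word }I\text{ with }T\Phi_I\rho\ne0.
\end{equation}

As in the classical structure theory of matrix semigroups, we look at elements of minimal rank. Choose $T_0\in\cT\setminus\{0\}$ of minimal rank $r$, and set
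\[
D=T_0\cV_\alpha,\qquad K=D\cap\cS.
\]
Since $T_0$ is positive, $K$ spans $D$. For $T\in\cT$, the restriction $T|_D$ is zero or injective, because $TT_0\in\cT$.

\begin{lemma}\label{lem:group}
There are a projection $E\in\cT$ onto $D$ and a compact group $G\subset GL(D)$ such that:
\begin{enumerate}
\item[(a)] $gE\in\cT$ for all $g\in G$, and $ET|_D\in\RR_+G$ for all $T\in\cT$;
\item[(b)] $G$ preserves the trace, and for each $T\in\cT$ the function $\sigma\mapsto\tr T\sigma$ is constant on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Gamma$ be the set of linear maps $U:D\to D$ such that $UT\in\cT$ for every $T\in\cT$ with range in $D$. It is a closed semigroup, stable under non-negative scalars. It contains $T|_D$ whenever $T\in\cT$ and $TD\subset D$. Every non-zero $U\in\Gamma$ is invertible, since $UT_0$ must have rank $r$. Hence $|\det|$ is bounded below on the unit sphere of $\Gamma$, and $G=\{U\in\Gamma\mid|\det U|=1\}$ is compact. A compact subsemigroup of $GL(D)$ is a group, and $\Gamma=\RR_+G$.

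By \eqref{eq:connect}, some $T_1=T_0\Phi_I$ is non-zero on $D$. Then $E=(T_1|_D)^{-1}T_1$ belongs to $\cT$ and is a projection onto $D$. Both assertions of (a) follow.

(b) Define the $G$-invariant linear form $\varphi(A)=\int_G\tr(gA)\,dg$ on $D$, where $dg$ is the Haar probability measure. Let $T\in\cT$. By (a), each form $A\mapsto\varphi(E\Phi_ITA)$ on $D$ is a multiple of $\varphi$. So is the form $A\mapsto\varphi(E\Phi^\infty TA)$. On the other hand, applying \eqref{eq:key} to $gE$ and integrating over $g$ gives
\[
\varphi(E\Phi^\infty TA)=\varphi(E\pi_\alpha)\tr(TA),\qquad\text{with }\varphi(E\pi_\alpha)>0.
\]
Thus $\tr\circ T|_D$ is a multiple of $\varphi$ for every $T\in\cT$. Taking for $T$ the identity shows that $\varphi$ is a non-zero multiple of $\tr|_D$, and (b) follows.
\end{proof}

Define
\[
\cL=\{T|_D\mid T\in\cT,\ \tr T\sigma=1\text{ for }\sigma\in K\}.
\]
Its elements are injective and map $K$ into $\cS(\cH_\alpha)$, so $\cL$ is bounded. It is closed, since $J_n\to J$ implies $JE=\lim_nJ_nE\in\cT$. By Lemma~\ref{lem:group}, we have $G\subset\cL$, $GK=K$ and $\cL g=\cL$ for $g\in G$. For $J\in\cL$, the number $p_J(I)=\tr\Phi_IJ\sigma$ does not depend on $\sigma\in K$. If $p_J(I)>0$, then $J_I=\Phi_IJ/p_J(I)$ belongs to $\cL$.

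Moving from $J$ to $J_i$ with probability $p_J(i)$ defines a Feller chain on $\cL$, which commutes with the right action of $G$. Averaging one of its invariant probability measures over $G$ gives an invariant probability measure $\mu$ that is also right $G$-invariant.

\begin{proof}[Proof of Theorem~\ref{thm:class}, (i)--(iii)]
(i) Extend all maps complex-linearly. Let $X=E^*(\Id)$ and let $\cH'$ be its support. By positivity, the range of $E^*$ is supported in $\cH'$. For $g\in G$ we have $EgE=gE=gEE$ and $\tr\circ gE=\tr\circ E$. So $(gE)^*$ has range in that of $E^*$ and fixes $X$. The maps
\[
F_g(Y)=X^{-1/2}(gE)^*(X^{1/2}YX^{1/2})X^{-1/2},\qquad Y\in\cB(\cH'),
\]
are therefore unital and completely positive, and $F_gF_{g'}=F_{g'g}$. In particular $F_1$ is idempotent. By the Choi--Effros theorem \cite[Theorem~3.1]{CE77}, its range $\cA$ is a $C^*$-algebra for the product $F_1(YY')$, with the unit and matrix order inherited from $\cB(\cH')$. Each $F_g|_\cA$ is unital and completely positive with a completely positive inverse, hence is an automorphism.

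The ranges of $E$ and $E^*$ are in duality. So $\langle A,Y\rangle=\tr(AX^{1/2}YX^{1/2})$ identifies $D$ with the Hermitian linear forms on $\cA$, and $\langle gA,Y\rangle=\langle A,F_gY\rangle$. For $A\in D$ and $B\in\cB(\cH_\alpha)$ we have
\[
\tr(AB)=\langle A,X^{-1/2}E^*(B)X^{-1/2}\rangle.
\]
It follows that $\langle A,\Id\rangle=\tr A$, and that $A\ge0$ if and only if the corresponding form is positive. Thus $K$ is the state space of $\cA$.

(ii) Let $M\subset\cS(\cH_\alpha)$ be invariant. Being closed, $M$ contains $T\cdot\rho$ whenever $\rho\in M$, $T\in\cT$ and $T\rho\ne0$. By \eqref{eq:connect} applied to $E$, the set $M$ contains some $\sigma\in K$, and therefore contains $\cL\sigma$.

Each set $\cL\sigma$ is compact and invariant. If $J\sigma\in K$, then $J\sigma=EJ\sigma\in\RR_+G\sigma$, and taking traces gives $J\sigma\in G\sigma$. Hence
\[
\cL\sigma\cap K=G\sigma.
\]
An invariant subset of $\cL\sigma$ thus contains some $g\sigma$, and then contains $\cL g\sigma=\cL\sigma$. So the minimal subsets of $\cS(\cH_\alpha)$ are exactly the sets $\cL\sigma$, and $\cL\sigma=\cL\sigma'$ if and only if $G\sigma=G\sigma'$.

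The map $J\mapsto J\sigma$ sends the chain on $\cL$ to a quantum trajectory. Therefore $\nu_\sigma$ is invariant and is carried by the minimal set $\cL\sigma$. Lemmas~\ref{lem:equi} and~\ref{lem:sector}(c) now give (ii) and (iii).
\end{proof}

\subsection{Exponential attraction}
We return to maps acting on the whole of $\cV$. The set $\cM$ is compact and invariant. For $A\ge0$, define $h(A)=\dist(A,\RR_+\cM)$. Let $\cG_\alpha$ be the compact family of $(r_\alpha+1)$-dimensional subspaces of $\cV$ that contain $JD_\alpha$ for some $J\in\cL_\alpha$. It satisfies the stability hypothesis of Lemma~\ref{lem:BM}(c). Fixing a basis of $D_\alpha$, we write $\vol(J,A)$ for the volume of the family formed by the image of this basis under $J$ and by $A$.

\begin{lemma}\label{lem:attr}
Let $\alpha$ be a sector.
\begin{enumerate}
\item[(a)] The family $\cG_\alpha$ contains no rigid subspace.
\item[(b)] There is $C$ such that, for all $J\in\cL_\alpha$ and $A\ge0$,
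\[
h(A)\le C\vol(J,A)\qquad\text{and}\qquad\vol(J,A)\le C\dist(A,JD_\alpha).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose otherwise. Let $\mathcal X$ be the set of pairs $(J,B)\in\cL\times\cV$ such that $\|B\|=\dist(B,JD)=1$ and $JD+\RR B$ is rigid. It is non-empty and compact. For such a pair and $\sigma\in K$, \eqref{eq:rigid} gives $\PP^{|B|}=\PP^{J\sigma}$ and $|\Phi_IB|=\Phi_I|B|$. If $p_J(I)>0$, then $(J_I,\Phi_IB/p_J(I))\in\mathcal X$. It follows that $\{|B|\mid(J,B)\in\mathcal X\}$ is an invariant set of states.

By Lemma~\ref{lem:sector}(c), some pair in $\mathcal X$ has $|B|\in\cS(\cH_\beta)$ for a sector $\beta$. The law $\PP^{|B|}=\PP^{J\sigma}$ is then absolutely continuous with respect to both $\PP_\beta$ and $\PP_\alpha$, so $\beta=\alpha$. Hence the rigid subspace $W=JD+\RR B$ lies in $\cV_\alpha$. By passage to the limit, every element of $\cT$ is a multiple of an isometry on $W$. By \eqref{eq:connect}, some $E\Phi_I$ is non-zero on $W$, and so is injective on $W$. This is impossible, since its rank is at most $r<\dim W$.

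(b) Both $\vol(J,A)$ and $\dist(A,JD)$ depend on $A\in\cV$ only modulo $JD$, and both are absolutely homogeneous of degree one in $A$. On the compact set of pairs with $\|A\|=\dist(A,JD)=1$, the volume is continuous and positive. The two quantities are therefore uniformly comparable.

It remains to bound $h(A)$ by $C\dist(A,JD)$. Given $J$, use \eqref{eq:connect} to choose $I$ with $E\Phi_IJ\ne0$. This map is a positive multiple of an element of $G$. Hence
\[
R_J(A)=J(E\Phi_IJ)^{-1}E\Phi_I(Q_\alpha AQ_\alpha)
\]
defines a projection of $\cV$ onto $JD$ that sends positive operators into $\RR_+JK$. The same word works in a neighborhood of $J$. By compactness, we can choose the $R_J$ with uniformly bounded norms. For $A\ge0$ we obtain
\[
h(A)\le\|A-R_JA\|\le(1+\|R_J\|)\dist(A,JD).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}, (iv)]
For states $\rho,\tau$ and $c\ge0$, we have $|1-c|\le\|\rho-c\tau\|$. Hence $\dist(\rho,\cM)\le2h(\rho)$. The cone $\RR_+\cM$ is stable under every $\Phi_i$, so \eqref{eq:contr} gives
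\[
\Pi h(\rho)=\sum_ih(\Phi_i\rho)\le h(\rho).
\]
For each $\rho$, the form $f\mapsto\Pi^\infty f(\rho)$ is an invariant probability measure. By (ii) it is carried by $\cM$, so $\Pi^\infty h=0$. Since $\Pi^nh$ decreases in $n$, Lemma~\ref{lem:equi} yields $\|\Pi^nh\|_\infty\to0$.

Let $\rho\in\cS\setminus\cM$ and $\varepsilon=\dist(\rho,\cM)$. Write $\varepsilon=\|\rho-J\sigma\|$ with $J\in\cL_\alpha$ and $\sigma\in K_\alpha$. By Lemma~\ref{lem:attr}(b), $\rho\notin JD_\alpha$, so $k:=r_\alpha+1\le d^2$. By Lemmas~\ref{lem:BM}(c) and~\ref{lem:attr}(a), $\eta_n:=\max_{\cG_\alpha}u_n$ tends to zero. When $p_J(I)>0$, we have $\vol(\Phi_IJ,\Phi_I\rho)=p_J(I)^{k-1}\vol(J_I,\Phi_I\rho)$. Lemma~\ref{lem:attr}(b) therefore gives
\[
\sum_{I\in\cO^n}p_J(I)^{1-1/k}h(\Phi_I\rho)^{1/k}\le C\eta_n\vol(J,\rho)^{1/k}\le C\eta_n\varepsilon^{1/k}.
\]
Put $t=1/d^2\le1/k$. By Jensen's inequality,
\[
\sum_{I\in\cO^n}p_J(I)^{1-t}h(\Phi_I\rho)^t\le(C\eta_n)^{kt}\varepsilon^t.
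\]
Now $\PP^\rho(I)^{1-t}\le p_J(I)^{1-t}+|\PP^\rho(I)-p_J(I)|^{1-t}$ and $\sum_I|\PP^\rho(I)-p_J(I)|\le\varepsilon$. With H\"older's inequality, we obtain
\[
\Pi^n(h^t)(\rho)=\sum_{I\in\cO^n}\PP^\rho(I)^{1-t}h(\Phi_I\rho)^t\le(C\eta_n)^{kt}\varepsilon^t+\varepsilon^{1-t}\|\Pi^nh\|_\infty^t.
\]
We have $\varepsilon^{1-t}\le2\varepsilon^t$ and $\varepsilon\le2h(\rho)$, and there are finitely many sectors. So there is $n_0$ with $\Pi^{n_0}(h^t)\le\frac12h^t$ on $\cS\setminus\cM$. On $\cM$ both sides vanish. Iterating, and using $h\le h^t\le1$ on $\cS$, we get $\Pi^nh\le2^{-\lfloor n/n_0\rfloor}$. This proves (iv).
\end{proof}

\begin{remark}
Assumption \ndp{} holds if and only if $\cA_\alpha=\CC$ for every sector. Indeed, $G_\alpha$ preserves a Euclidean norm on $D_\alpha$, so it has infinitely many orbits in $K_\alpha$ unless $K_\alpha$ is a point. The claim then follows from Proposition~\ref{prop:dich}, since distinct ergodic measures are linearly independent.

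Every finite-dimensional $C^*$-algebra $\cA$ occurs in Theorem~\ref{thm:class}. Realize it as the block diagonal matrices of given block sizes, and let $\mathcal P$ delete the off-diagonal blocks. For automorphisms $g_1,\dots,g_m$ of $\cA$, the instrument $\Phi_i=\frac1mg_i\circ\mathcal P$ has a single sector. Its algebra is $\cA$, and its group is the closed group generated by the $g_i$.
\end{remark}

\end{document}
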